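\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\coh}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{The Heisenberg limit for laser coherence: an upper bound and a laser model that agree to within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence $\coh$ of a laser beam with ideal first- and second-order Glauber statistics can grow as $\mu^4$, where $\mu$ is the mean number of excitations in the laser. The prefactor has remained poorly known. The upper bound under these conditions is $2.9748$, which Ostrowski \textit{et al.} [arXiv:2502.16883] lowered to $1.1156$ by requiring ideal statistics at all orders, whereas the best model reaches about $0.062$. In this work we prove $\coh\lesssim0.631\mu^4$ using only the first two orders. The proof shows that the beam statistics force the stored excitation number to move like a Brownian path, which must stay nonnegative at all times. We then construct a laser model with Poissonian photon statistics, and prove that it satisfies the same conditions with $\coh\sim(9\pi^2/256)\mu^4\approx0.347\mu^4$. The two prefactors differ by a factor of $1.82$. When the resource is instead the variance $\sigma^2$ of the stored number, we obtain the limit exactly: $\coh\lesssim64\sigma^4$, and this bound is attained.
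\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A laser is useful as a phase reference because it emits many photons before its phase is lost. Baker \textit{et al.}~\cite{Baker} quantified this by the coherence $\coh$, the mean photon number of the most populated mode of the beam. For a beam with flux $\mathcal N$ and a Lorentzian line of width $\ell$, it equals $4\mathcal N/\ell$. The natural resource against which to measure $\coh$ is $\mu$, the mean number of excitations held in the device.

Conventional lasers have $\coh=O(\mu^2)$~\cite{ST,Wiseman99}, but engineered gain and loss can do better~\cite{Baker,Liu}. Reference~\cite{Baker} proved that $\coh\lesssim2.9748\mu^4$ for any device whose beam has nearly ideal first- and second-order Glauber coherence functions. It also gave a model for which numerical calculations show $\coh\approx0.062\mu^4$. The scaling of this Heisenberg limit was thereby identified, with a factor of $48$ between the two prefactors. Some condition on the beam is necessary, since cascaded amplifiers with far from ideal statistics can exceed the $\mu^4$ scaling~\cite{Cascade}.

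Later work has approached the prefactor from both sides. References~\cite{OstPRL,OstPRA} found models with up to four times the coherence, about $0.25\mu^4$, but their beams are sub-Poissonian and so fall outside the original conditions. Ostrowski, Baker, Berry and Wiseman~\cite{Ost25} analyzed those models in a linearized regime. They also tightened the bound to $\coh\lesssim1.1156\mu^4$, at the price of assuming that the beam is a phase-diffusing coherent state to all orders. More recently, Somech and Wiseman~\cite{Somech} noted that the original argument also gives $\coh\lesssim(512/3)\sigma^4$, where $\sigma^2$ is the variance of the stored number.

Here we improve both the bounds and the models, constraining the beam only at first and second order. Let $c_\star$ be the largest asymptotic value of $\coh/\mu^4$ that these conditions allow. We prove that
\begin{equation}\label{main}
0.3469<\frac{9\pi^2}{256}\le c_\star\le0.631 .
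\end{equation}
The upper bound applies in particular to the beams considered in Ref.~\cite{Ost25}. The lower bound comes from a Poissonian laser whose coherence exceeds even that of the sub-Poissonian models. We do not determine $c_\star$ itself. For the variance we do close the gap, showing that the optimal value of $\coh/\sigma^4$ is $64$.

The earlier upper bounds examine the device at one instant. They compare the phase of the beam before and after that instant with the best phase that a state of mean excitation number $\mu$ can hold. Our argument uses many instants together. We show that the stored number must fluctuate, on short timescales, much like a Brownian motion. The minimum of this rough path over an interval lies appreciably below its mean, and yet the minimum is itself subject to a phase-estimation bound. This forces a larger $\mu$.

Section~\ref{conditions} states the conditions on the laser. Section~\ref{number} turns them into a many-time uncertainty relation for the stored number, from which Section~\ref{bounds} derives the upper bounds. Section~\ref{model} constructs and analyzes the laser model, and Section~\ref{conclusion} concludes. All results are analytical. The decimal constants are evaluations of closed-form expressions.

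\section{Coherence and Conditions on the Laser}\label{conditions}

\subsection{Coherence Properties of the Beam}

For a stationary beam with field operator $\hat b(t)$ and flux $\mathcal N=\langle\hat b^\dagger(t)\hat b(t)\rangle$, the normalized Glauber functions are
\begin{equation}
g^{(n)}(t_1,\dots,t_{2n})=\frac{\langle\hat b^\dagger(t_1)\cdots\hat b^\dagger(t_n)\hat b(t_{n+1})\cdots\hat b(t_{2n})\rangle}{\mathcal N^n}.
\end{equation}
In the frame rotating at the peak of the spectrum, $\coh=\mathcal N\int_{-\infty}^\infty g^{(1)}(t,0)\,dt$. The photon statistics are described by $g_{\rm ps}(t):=g^{(2)}(0,t,t,0)$.

The ideal beam is a coherent state of amplitude $\sqrt{\mathcal N}e^{i\phi(t)}$, where $\phi=\sqrt\ell\,W$ and $W$ is a Wiener process. For this beam,
\begin{align}
g^{(n)}_{\rm ideal}&=\exp\Big[-\frac\ell2\int d(t)^2\,dt\Big],\label{ideal}\\
d(t)&:=\sum_{i\le n}\Theta(t-t_i)-\sum_{i>n}\Theta(t-t_i),\nonumber
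\end{align}
with $\Theta$ the step function. The time over which its phase is best tracked, and the number of photons emitted in that time, are
\begin{equation}
\tau:=(4\mathcal N\ell)^{-1/2},\qquad\nu:=\mathcal N\tau .
\end{equation}
They satisfy $\ell\tau=1/4\nu$ and $4\mathcal N/\ell=16\nu^2$.

\subsection{The Four Conditions}

We consider families of lasers along which $\coh\to\infty$. We write $A\sim B$ if $A/B\to1$, and $A\lesssim B$ if $\limsup A/B\le1$. The device has a separable Hilbert space and a number operator $\hat n_{\rm c}$ with nonnegative integer eigenvalues, which may be degenerate. The conditions are those of Ref.~\cite{Baker}, in the following form.

\begin{enumerate}
\item \textbf{One-Dimensional Beam}---The output is a single field with $[\hat b(t),\hat b^\dagger(t')]=\delta(t-t')$.

\item \textbf{Endogenous Phase}---In consecutive time intervals the laser acts by consecutive quantum channels, each mapping the device to the device and the new beam segment. Each channel is covariant: applying $e^{i\theta\hat n_{\rm c}}$ to its input has the same effect as applying $e^{i\theta(\hat n_{\rm c}+\hat N)}$ to its output, where $\hat N$ counts the photons in the segment.

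\item \textbf{Stationarity}---The device and beam have a unique, time-translation-invariant long-time limit. In it, $\hat n_{\rm c}$ has mean $\mu$ and variance $\sigma^2$.

\item \textbf{Ideal Glauber Coherence}---There is a linewidth $\ell$ such that
(a) $\coh\sim4\mathcal N/\ell$ and $g^{(1)}-g^{(1)}_{\rm ideal}\to0$ uniformly, and
(b) $g^{(2)}-g^{(2)}_{\rm ideal}=o(\coh^{-1/2})$, uniformly for arguments in any window whose duration is a fixed multiple of $\tau$.
\end{enumerate}

In Condition 2, any memory used by the laser counts as part of the device. Memory that is unaffected by phase shifts only adds degeneracy to $\hat n_{\rm c}$, so it costs nothing. The accuracy in Condition 4(b) is that of Ref.~\cite{Baker}, where it is imposed on one window of duration $\sqrt{3\coh/2}/\mathcal N\sim\sqrt{24}\,\tau$. We give a bound for that version as well. The Ideal Laser Beam condition of Ref.~\cite{Ost25}, which makes all the Glauber functions ideal, implies Condition 4.

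\section{Number Dynamics Inferred from the Beam}\label{number}

\subsection{The Stored Number as a Stochastic Process}

In this section and the next, time is denoted by $u$ and measured in units of $\tau$. Fix a grid $u_0<\dots<u_J$ of spacing $\delta$. We identify functions on the grid with their piecewise linear interpolations. Let $\hat N_j$ count the photons in the bin $(u_{j-1},u_j]$, so that $\langle\hat N_j\rangle=\nu\delta$.

A covariant channel has Kraus operators of definite charge (see, e.g., Ref.~\cite{Gour}):
\begin{equation}
(\hat n_{\rm c}+\hat N)\hat V_m=\hat V_m(\hat n_{\rm c}+q_m),\qquad q_m\in\mathbb Z .
\end{equation}
Indeed, the channel is unchanged by averaging over phase shifts, and this average replaces each Kraus operator by its components of definite charge. The stationary device state is unique, so it commutes with $\hat n_{\rm c}$ and is a mixture of states with definite number $n_0$.

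Keep $n_0$ and the Kraus index for each bin as classical labels, alongside the beam. On this enlarged system define
\begin{equation}
\hat n_j:=n_0+\sum_{i\le j}(q_{m_i}-\hat N_i).
\end{equation}
These operators commute with each other and with the $\hat N_i$. Immediately after the $j$th channel, $\hat n_j$ equals $\hat n_{\rm c}$. Later channels preserve the trace and touch neither the earlier bins nor their labels. Hence each $\hat n_j$ has the stationary number distribution of the device. The labels are only a mathematical aid, and leave the state of the beam unchanged.

For $c=0$ or $c=\mu$, we define the scaled variables
\begin{equation}
x(u_j):=\frac{\hat n_j-c}{\sqrt\nu},\qquad B(u_j):=\sum_{i\le j}\frac{\nu\delta-\hat N_i}{\sqrt\nu}.
\end{equation}
Since they commute, they can be treated as classical random variables. For a grid function $h$ that vanishes at $u_0$ and $u_J$, let $\partial_h$ be the derivative along the displacement $(x,B)\mapsto(x+h,B+h)$, and put
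\begin{equation}
I[h]:=\int(\dot h^2+h^2)\,du .
\end{equation}

\subsection{A Many-Time Uncertainty Relation}

The following lemma contains all the quantum mechanics needed for the upper bounds. It is related to the quantum Cram\'er--Rao bound for waveform estimation~\cite{TWC}, with the Fisher information here referring to displacements of the number path.

\begin{lemma}\label{lem1}
Assume Conditions 1--4, and suppose that $\langle|x(u_0)|\rangle$ is bounded. Along a subsequence, $(x,B)$ converges in distribution to a random vector with the following properties.

(i) All the $x(u_j)$ have the same distribution.

(ii) $\E B=0$, and $\E(\int\dot h\,dB)^2\le\int\dot h^2du$ for every grid function $h$.

(iii) If $h$ vanishes at $u_0$ and $u_J$, and $F(x,B)$ and $\partial_hF$ are real, bounded and continuous, then
\begin{equation}\label{fisher}
|\E\,\partial_hF|\le\sqrt{I[h]}\,(\E F^2)^{1/2}.
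\end{equation}
\end{lemma}

\begin{proof}
Condition 4(b) gives $g_{\rm ps}=1+o(1/\nu)$, so
\begin{equation}
\Cov(\hat N_j,\hat N_k)=\nu\delta\,\delta_{jk}+o(\nu).
\end{equation}
The distributions of $(x,B)$ are therefore tight, and any limit satisfies (i) and (ii).

For (iii), first let $F$ be smooth with bounded derivatives. Define the bin modes $\hat A_j=(\tau\delta)^{-1/2}\int_{{\rm bin}\,j}\hat b(t)\,dt$. Since $g^{(1)}$ and $g^{(2)}$ tend to one throughout the window,
\begin{equation}\label{hop}
\Big\langle\Big(\frac{\hat A_j^\dagger\hat A_k}{\nu\delta}-1\Big)\Big(\frac{\hat A_j^\dagger\hat A_k}{\nu\delta}-1\Big)^{\dagger}\Big\rangle\to0 .
\end{equation}
The operator $\hat A_j^\dagger\hat A_k$ moves one photon from bin $k$ to bin $j$. Let $\mathsf D_j$ be the derivative that raises $x(u_i)$ and $B(u_i)$ together for all $i\ge j$. Taylor's theorem gives
\begin{equation}
[F,\hat A_j^\dagger\hat A_k]=\hat A_j^\dagger\hat A_k\Big[\frac{(\mathsf D_k-\mathsf D_j)F}{\sqrt\nu}+O(\nu^{-1})\Big],
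\end{equation}
with the remainder bounded in operator norm.

Write $\Delta_j=h(u_j)-h(u_{j-1})$, so that $\sum_j\Delta_j=0$ and $\partial_h=\sum_j\Delta_j\mathsf D_j$. Introduce the anti-Hermitian operator
\begin{equation}
\hat Y=\sum_{j,k}c_{jk}\hat A_j^\dagger\hat A_k,\qquad c_{jk}=\frac{\Delta_j-\Delta_k}{J}.
\end{equation}
Because $\sum_kc_{jk}=\Delta_j$, Eq.~\eqref{hop} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{comm}
\langle[F,\hat Y]\rangle=-2\delta\sqrt\nu\,\big[\langle\partial_hF\rangle+o(1)\big].
\end{equation}

Next we evaluate $\langle\hat Y^\dagger\hat Y\rangle$ by normal ordering. The contraction term is
\begin{equation}
\sum_{j,k,l}c_{kj}c_{kl}\langle\hat A_j^\dagger\hat A_l\rangle
=\nu\delta^2\Big[\int\dot h^2du+o(1)\Big].
\end{equation}
The normally ordered term is an integral of $g^{(2)}$. By Condition 4(b) it differs by $o(\nu)$ from its value for the ideal beam, which is
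\begin{equation}
\nu^2\delta^2\,\E\Big|\sum_{j,k}c_{jk}z_j^*z_k\Big|^2 .
\end{equation}
Here $z_j$ is the average of $e^{i\phi}$ over bin $j$, and $\phi(u)=W(u)/2\sqrt\nu$. Expanding in $\phi$ shows that the sum equals $-2i\int\dot h\phi\,du+O(1/\nu)$ in mean square. Since $\int\dot h\phi\,du=-\int h\,d\phi$ has variance $\int h^2du/4\nu$, we obtain
\begin{equation}\label{YY}
\langle\hat Y^\dagger\hat Y\rangle=\nu\delta^2\big(I[h]+o(1)\big).
\end{equation}

Substituting Eqs.~\eqref{comm} and \eqref{YY} into $|\langle[F,\hat Y]\rangle|^2\le4\langle F^2\rangle\langle\hat Y^\dagger\hat Y\rangle$ and taking the limit proves Eq.~\eqref{fisher} for smooth $F$. The general case follows by mollifying $F$ and using bounded convergence.
\end{proof}

\subsection{Consequences of Bounded Fisher Information}

Let $z_A\approx-2.338107$ and $z_A'\approx-1.018793$ be the first zeros of the Airy function and of its derivative~\cite{AS}, and define
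\begin{equation}
\kappa:=\tfrac{16}{27}|z_A|^3,\qquad\kappa':=\tfrac{16}{27}|z_A'|^3 .
\end{equation}
The next lemma collects standard facts. Part (b) is the continuum form of the phase-variance bound of Ref.~\cite{Bandilla}, on which Refs.~\cite{Baker,Ost25} also rely.

\begin{lemma}\label{lem2}
Let $Z$ and $\Xi$ be random vectors such that $|\E\,\partial G/\partial Z_k|\le\sqrt{I_k}\,(\E G^2)^{1/2}$ for each $k$ and all smooth, compactly supported $G(Z,\Xi)$. Then, given $\Xi$, the vector $Z$ almost surely has a density $\psi^2$ with $\psi$ in the Sobolev space $H^1$, and $4\,\E\int(\partial_k\psi)^2\le I_k$. If $Z$ is a scalar, with $I_1=I$, then

(a) $\Var Z\ge1/I$;

(b) $\E Z\ge\sqrt{\kappa/I}$ whenever $Z\ge0$;

(c) $\E|Z-m(\Xi)|\ge\sqrt{\kappa'/I}$ for any function $m$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem there are variables $S_k$ with $\E\,\partial_kG=\E S_kG$ and $\E S_k^2\le I_k$. Taking a countable dense set of product test functions shows that the same identity holds conditionally on almost every $\Xi$. This is the usual weak characterization of finite Fisher information~\cite{Huber,Bogachev}, and gives the first statement with $S_k=-2\partial_k\psi/\psi$. Part (a) is the Cram\'er--Rao inequality.

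The lowest eigenvalue of $-d^2/dz^2+\lambda^3|z|$ on the line is $\lambda^2|z_A'|$. On the half-line with $\psi(0)=0$ it is $\lambda^2|z_A|$. Optimizing over $\lambda$ gives
\begin{equation}
4\int\psi'^2\;\Big(\int|z|\psi^2\Big)^2\ge\kappa'
\end{equation}
for every normalized $\psi\in H^1(\mathbb R)$, with $\kappa$ in place of $\kappa'$ if $\psi$ vanishes for $z<0$. Parts (b) and (c) follow on averaging over $\Xi$, because $I^{-1/2}$ is a convex function of $I$.
\end{proof}

\section{Tighter Upper Bounds for Laser Coherence}\label{bounds}

\subsection{The Bound in Terms of the Mean}

We use three results about a standard Gaussian vector $\gamma$.

The first is Gross's logarithmic Sobolev inequality~\cite{Gross}: a density $\varrho$ has relative entropy at most $\frac12\int\varrho(\xi)\,|\nabla\ln\varrho(\xi)+\xi|^2d\xi$ with respect to the law of $\gamma$.

The second is a consequence of Pr\'ekopa's theorem~\cite{Prekopa}: if $\Phi$ is jointly convex and $\lambda>0$, then $z\mapsto-\ln\E e^{-\lambda\Phi(\gamma,z)}$ is convex.

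The third is Chen's inequality~\cite[Theorem 2]{Chen}, which refines a result of Paouris and Valettas~\cite{PV}: if $\Phi$ is convex, $\E\Phi(\gamma)^2<\infty$ and $\lambda>0$, then
\begin{equation}\label{chen}
-\frac1\lambda\ln\E e^{-\lambda\Phi(\gamma)}\ge\E\Phi(\gamma)-\frac\lambda2\Var\Phi(\gamma).
\end{equation}

\begin{theorem}[Upper bound on $\coh$ for a given mean]\label{thm1}
Every family of lasers satisfying Conditions 1--4 has
\begin{equation}
\coh\lesssim0.631\,\mu^4 .
\end{equation}
If Condition 4(b) is assumed only on a window of duration $\sqrt{24}\,\tau$, then $\coh\lesssim0.657\,\mu^4$.
\end{theorem}

\begin{proof}
Since $\coh\sim16\nu^2$, we need a lower bound on $\mu_\infty:=\liminf\mu/\sqrt\nu$, which we may assume is finite. Pass to a subsequence that attains it. Apply Lemma~\ref{lem1} with $c=0$, on a grid that covers $[-L,T+L]$ and contains $0$ and $T$. In the limit $x\ge0$, and the $x(u_j)$ have a common mean that is at most $\mu_\infty$. With $X:=\min_{0\le u\le T}x(u)$,
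\begin{equation}\label{split}
\mu_\infty\ge\E X+\E[x(0)-X].
\end{equation}
We bound the two terms in turn, and let $\delta\to0$ at the end.

\emph{The minimum.} Choose $h=1$ on $[0,T]$. This displacement raises $X$ at unit rate, so Eq.~\eqref{fisher} and Lemma~\ref{lem2}(b) give
\begin{equation}\label{minimum}
\E X\ge\sqrt{\kappa/I_+},\qquad I_+\to T+2\coth L .
\end{equation}
Here $I_+$ is the least value of $I[h]$ among such $h$, and the arrow denotes its limit as $\delta\to0$. The minimizer in that limit solves $\ddot h=h$ outside $[0,T]$.

\emph{Decomposition of the path.} For $0\le u\le T$, define
\begin{align}
D&:=B(T)-B(0),\nonumber\\
\beta(u)&:=B(u)-B(0)-uD/T,\\
E(u)&:=x(u)-x(0)-[B(u)-B(0)].\nonumber
\end{align}
All three have zero mean, by parts (i) and (ii) of Lemma~\ref{lem1}, and
\begin{equation}
x(u)-x(0)=\beta(u)+z(u),\quad z(u):=\frac{uD}{T}+E(u).
\end{equation}
The function $E$ describes the excitations supplied by the environment. We know nothing of its distribution, but it is unchanged by every displacement $h$.

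\emph{The slope.} Choose $h(T)=-h(0)=1/2$. This displacement raises $D$ at unit rate with $E$ fixed. The least value of $I[h]$ is now
\begin{equation}
I_-\to\tfrac12[\coth(T/2)+\coth L].
\end{equation}
By Lemma~\ref{lem2}, $D$ has a density given $E$. Let $m(E)$ be its conditional median, and let $s$ be the sign of $D-m(E)$. Then $s=\pm1$ with equal probabilities, independently of $E$. Lemma~\ref{lem2}(c) gives
\begin{equation}\label{slope}
D_0:=\E[sD]=\E|D-m(E)|\ge\sqrt{\kappa'/I_-}.
\end{equation}
Since $D$ and $E$ have zero mean, it follows that
\begin{equation}\label{condmean}
\E[z(u)\,|\,s]=sD_0u/T .
\end{equation}

\emph{The bridge.} Consider the grid functions that vanish outside $(0,T)$. Let $\{h_k\}$ be a basis for them, orthonormal for the inner product $\int\dot h\dot h'du$. Then $\beta=\sum_k\xi_kh_k$ with $\xi_k=\int\dot h_k\,dB$, and $\E\xi_k^2\le1$ by Lemma~\ref{lem1}(ii).

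Displacement by $h_k$ changes $\xi_k$ and leaves the other coefficients, $D$ and $E$ fixed. By Lemma~\ref{lem2}, $\xi$ has a density $\varrho$ given $(D,E)$, and $S_k=-\partial_k\ln\varrho$ satisfies $\E S_k^2\le1+\int h_k^2du$. Integration by parts gives $\E S_k\xi_k=1$, so
\begin{equation}
\E(S_k-\xi_k)^2\le\int h_k^2\,du .
\end{equation}
Bessel's inequality gives $\sum_kh_k(u)^2\le u(T-u)/T$, whose integral is $T^2/6$. By Gross's inequality, the mean relative entropy $H$ of $\varrho$ with respect to the standard Gaussian therefore obeys
\begin{equation}\label{entropy}
H\le T^2/12 .
\end{equation}
Standard Gaussian coefficients describe a Brownian bridge sampled on the grid, which we denote by $\gamma$. Thus Eq.~\eqref{entropy} says that $\beta$ is close to a Brownian bridge independent of $z$.

\emph{Comparison with a Brownian bridge.} For a constant $\alpha$, define the jointly convex, Lipschitz function
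\begin{equation}
\Phi(\beta,z):=-\min_{0\le u\le T}[\beta(u)+z(u)]+\frac\alpha T\int_0^T\beta\,du .
\end{equation}
The last term has zero mean, so $\E\Phi=\E[x(0)-X]$. For $\lambda>0$, put
\begin{equation}
\Psi(z):=-\lambda^{-1}\ln\E_\gamma e^{-\lambda\Phi(\gamma,z)} .
\end{equation}
The Gibbs variational inequality, applied conditionally on $(D,E)$, gives $\E\Phi\ge\E\Psi(z)-H/\lambda$. By Pr\'ekopa's theorem $\Psi$ is convex, so Jensen's inequality and Eq.~\eqref{condmean} give
\begin{equation}
\E\Psi(z)\ge\tfrac12\big[\Psi(D_0u/T)+\Psi(-D_0u/T)\big].
\end{equation}
The right side is an even convex function of $D_0$. By Eq.~\eqref{slope} we may therefore replace $D_0$ with $\eta\sqrt T$, for any $\eta\ge0$ such that
\begin{equation}\label{etacond}
\eta^2\le\kappa'/(TI_-).
\end{equation}

We now apply Eq.~\eqref{chen} to both terms and let $\delta\to0$. The means and variances of $\Phi(\gamma,\pm\eta u/\sqrt T)$ converge to those for a continuous Brownian bridge, and are calculated in Appendix~\ref{appA}. Define
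\begin{equation}\label{RV}
\begin{split}
R&:=e^{\eta^2/2}\int_\eta^\infty e^{-t^2/2}dt,\qquad\alpha:=1-\eta^2+\eta^3R,\\
V&:=\tfrac14(2-2\eta R-R^2)-\tfrac1{12}\alpha^2 .
\end{split}
\end{equation}
With this $\alpha$, the average of the two means is $\sqrt T(\eta+R)/2$, and both variances equal $TV$. Hence the second term of Eq.~\eqref{split} is, in this limit, at least
\begin{equation}
\sqrt T\,\frac{\eta+R}2-\frac{\lambda TV}2-\frac{T^2}{12\lambda}.
\end{equation}
Optimizing $\lambda$ and adding Eq.~\eqref{minimum}, we arrive at
\begin{equation}\label{master}
\mu_\infty\ge\sqrt{\frac\kappa{T+2\coth L}}+\sqrt T\Big[\frac{\eta+R}2-T\sqrt{\frac V6}\,\Big].
\end{equation}

Take $T=3/4$ and $\eta=0.66$. Appendix~\ref{appA} verifies that Eq.~\eqref{etacond} holds strictly for all $L\ge2$, and that the second term of Eq.~\eqref{master} exceeds $0.5847$. As $L\to\infty$ the first term exceeds $1.6596$, so $\mu_\infty>2.2443$ and $16/\mu_\infty^4<0.631$. For $L=2$ the window has duration $4.75<\sqrt{24}$, and the first term exceeds $1.6375$. Then $\mu_\infty>2.2222$ and $16/\mu_\infty^4<0.657$.
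\end{proof}

At $T=0$ and $L\to\infty$, the first term of Eq.~\eqref{master} alone gives $64/\kappa^2\approx1.1156$. The constant of Ref.~\cite{Ost25} is thus the single-time case of our argument, and it too holds under the weaker Condition 4.

\subsection{The Bound in Terms of the Variance}

\begin{theorem}[Upper bound on $\coh$ for a given variance]\label{thm2}
Every family of lasers satisfying Conditions 1--4 has $\coh\lesssim64\sigma^4$.
\end{theorem}

\begin{proof}
We may assume that $\liminf\sigma^2/\nu$ is finite, and pass to a subsequence attaining it. Apply Lemma~\ref{lem1} with $c=\mu$ on a grid covering $[-L,L]$. Any $h$ with $h(0)=1$ raises $x(0)$ at unit rate, so Lemma~\ref{lem2}(a) gives
\begin{equation}
\liminf\sigma^2/\nu\ge\Var x(0)\ge1/I[h].
\end{equation}
Letting $h$ approach $e^{-|u|}$ makes $I[h]\to2$. Hence $\nu\lesssim2\sigma^2$, and $\coh\sim16\nu^2\lesssim64\sigma^4$.
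\end{proof}

For an exactly ideal beam, the same constant would follow by inserting the filtering error of Ref.~\cite{Ost25} into the argument of Ref.~\cite{Somech}. Theorem~\ref{thm2} needs only Condition 4, and we show next that it is sharp under that condition.

\section{A Poissonian Laser Model Near the Upper Bound}\label{model}

\begin{theorem}[Achievable coherence]\label{thm3}
There is a family of lasers satisfying Conditions 1--4 with $\coh\sim(9\pi^2/256)\mu^4$. There is another such family with $\coh\sim64\sigma^4$.
\end{theorem}

The proof occupies this section. We start from the flat gain of Ref.~\cite{Baker} and the regular pumping~\cite{Golubev,Haake} used in Refs.~\cite{OstPRL,OstPRA}. Regular pumping raises the coherence, but makes the beam sub-Poissonian. We restore Poissonian statistics by modulating the pump and the output coupling \emph{together} with a classical random signal. This changes only the speed at which the cavity evolves, and so leaves its number distribution untouched. We also replace the $\sin^p$ distribution of the earlier models by one better suited to a constraint on the mean.

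\subsection{The Model}

Fix $p>3$ and $0<\epsilon<1$, and define a probability density on $x>0$ by
\begin{equation}\label{profile}
P(x)\propto x^p\exp\Big(-\frac\epsilon x-\frac{\sqrt{1+\epsilon^2x^2}-1}{\epsilon^2}\Big).
\end{equation}
Put
\begin{equation}
f:=-\tfrac12(\ln P)',\qquad\Gamma:=\int_0^\infty Pf'^2\,dx .
\end{equation}
Then $f\le1/2\epsilon$, and $f$ and its first three derivatives are $O(1+x^{-5})$.

Let $K$ be a large integer. The cavity number $n$ and a $K$-stage pump clock $j\in\{0,\dots,K-1\}$ are combined into one variable $y=n+j/K$. On this lattice, let $\varpi(y)$ be the probability distribution proportional to $P(y/\sqrt K)$ for $y\ge1$ and zero for $y<1$. Define
\begin{equation}\label{rates}
\Pi(y):=\frac1K\sum_{i=1}^K\varpi(y+i/K),\qquad w(y):=\frac{\varpi(y)}{\Pi(y)} ,
\end{equation}
for $y\ge0$, and set $w=0$ for $y<0$.

The \emph{basic chain} is the Markov chain with jumps $y\to y+1/K$ at rate $K$, and $y\to y-1$ at rate $w(y)$. It is irreducible. Equation~\eqref{rates} balances the upward and downward currents across each bond, so $\Pi$ is its stationary distribution. The mean of $w$ is one, and $w\le e^{1/\epsilon\sqrt K}\le2$ for large $K$.

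The device also contains a classical register $y'$, which runs an independent copy of the basic chain and sets the modulation $r=w(y')$. The master equation is
\begin{equation}\label{ME}
\begin{split}
\dot\rho={}&K\sum_{j=0}^{K-1}\mathcal D[\sqrt{\hat r}\,\hat G_j]\rho+\mathcal D[\sqrt{\hat r}\,\hat L]\rho\\
&+\epsilon\ell_1\mathcal D[\hat n_{\rm c}]\rho+\mathcal L_{\rm reg}\rho ,
\end{split}
\end{equation}
where $\mathcal D[\hat c]\rho=\hat c\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\rho\}$ and
\begin{align}
\hat G_j&=\sum_n\big|n+\tfrac{j+1}K\big\rangle\big\langle n+\tfrac jK\big|,\nonumber\\
\hat L&=\sum_y\sqrt{w(y)}\,|y-1\rangle\langle y|,\qquad\ell_1:=\frac{\Gamma}{4K^2}.
\end{align}
The term $\mathcal L_{\rm reg}$ has one jump operator for each transition of the register. The operator $\hat n_{\rm c}$ has eigenvalue $n$, so neither the clock nor the register carries a phase. The beam is the output of the vacuum coupling with operator $\sqrt{\hat r}\,\hat L$~\cite{WM}.

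Conditions 1 and 2 hold because each jump operator changes $n$ by a definite amount, and $\hat L$ lowers it by one. The populations form an irreducible Markov chain $(Y_t,Y'_t)$. Given the path of the register, $Y$ is a time change of the basic chain, so the stationary distribution is $\Pi(y)\Pi(y')$. Off-diagonal elements in $j$ and $y'$ are destroyed by the jumps, and those in $n$ by the dephasing term. Thus Condition 3 holds. As $K\to\infty$,
\begin{equation}\label{moments}
\mathcal N=1,\qquad\mu\sim\sqrt K\,\langle x\rangle_P,\qquad\sigma^2\sim K\Var_Px .
\end{equation}

The weak dephasing term serves to control $g^{(1)}$ at very long times. It is equivalent to a random rotation of the cavity phase. By covariance, it multiplies each $g^{(n)}$ by Eq.~\eqref{ideal} with linewidth $\epsilon\ell_1$. We omit it until Section~\ref{sec:long}, and show that the remaining terms give linewidth $\ell_1$. Note that $\tau$ and $\nu$ are then of order $K$.

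We write $\tO(K^{-a})$ for a quantity bounded by $K^{-a}$ times a power of $\ln K$. For random variables, this refers to every $L^q$ norm with $q<\infty$. Let $y_*=\sqrt K/(\ln K)^2$. Appendix~\ref{appB} shows that paths on which $Y$ or $Y'$ falls below $y_*$ contribute less than any power of $1/K$ to the averages below. We stop all integrals when this first happens.

For $y\ge y_*-2$ and $x=y/\sqrt K$, Eq.~\eqref{rates} reads
\begin{equation}
\frac1{w(y)}=\frac1K\sum_{i=1}^K\exp\Big(-2\int_x^{x+i/K^{3/2}}f\Big).
\end{equation}
This defines $w$ as a smooth function of $y$, and Taylor expansion gives
\begin{equation}\label{taylor}
\begin{split}
w&=1+f(x)/\sqrt K+\tO(K^{-1}),\\
\frac{dw}{dy}&=\frac{f'(x)}K+\tO(K^{-3/2}),\qquad\frac{d^2w}{dy^2}=\tO(K^{-3/2}).
\end{split}
\end{equation}

\subsection{Photon Statistics}\label{sec:ps}

Immediately after an emission, the basic chain has distribution $\varpi(y+1)=v(y)\Pi(y)$, where
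\begin{equation}
v(y)=w(y)\frac{P(x+K^{-1/2})}{P(x)}=2-w(y)+\tO(K^{-1}).
\end{equation}
Let $C(t)=\Cov[w(Y'_0),w(Y'_t)]=\tO(K^{-1})$. Both $v$ and $w$ have mean one, so an unmodulated laser would have the photon statistics
\begin{equation}\label{g0}
g_0(t)=\E[v(Y'_0)w(Y'_t)]=1-C(t)+\tO(K^{-3/2}).
\end{equation}
With the modulation $r_t=w(Y_t')$, conditioning on the register gives
\begin{equation}
g_{\rm ps}(t)=\E\big[r_0\,r_t\,g_0(t_*)\big],\qquad t_*=\int_0^tr_s\,ds .
\end{equation}

Let $\mathcal G$ be the generator of the basic chain. Its two terms cancel at leading order when it acts on $w$, so Eq.~\eqref{taylor} gives $\mathcal Gw=\tO(K^{-3/2})$. Hence
\begin{equation}
|\dot C|\le\|w-1\|_2\,\|\mathcal Gw\|_2=\tO(K^{-2}).
\end{equation}
For $t=O(K)$ we have $t_*-t=\tO(K^{1/2})$, so $C(t_*)=C(t)+\tO(K^{-3/2})$. Since $\E r_0r_t=1+C(t)$, we conclude that
\begin{equation}\label{poisson}
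g_{\rm ps}(t)=[1+C(t)][1-C(t)]+\tO(K^{-3/2})=1+o(K^{-1}).
\end{equation}
The bunching caused by the register cancels the antibunching caused by the regular pump.

\subsection{The Second-Order Glauber Coherence Function}

Consider a window $[0,T]$. Condition on the initial value of $y$, the path of the register and the times of the pump jumps, whose rates do not depend on $n$. The beam and cavity are then in a pure state. The amplitude for a given record of emission times is the nonnegative square root of its probability density, and the final cavity state is fixed by the number of emissions.

Let $\Lambda(t_1,\dots,t_n)$ be the factor by which this density changes when emissions at $t_1,\dots,t_n$ are added to the record. This is the Papangelou intensity of the emission process~\cite{DVJ}. Removing an emission from a possible record leaves a possible record, so
\begin{equation}\label{affinity}
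g^{(n)}=\E\sqrt{\Lambda(t_1,\dots,t_n)\,\Lambda(t_{n+1},\dots,t_{2n})}.
\end{equation}
In particular, $\E\Lambda(t)=1$ and $\E\Lambda(t_1,t_2)=g_{\rm ps}(t_2-t_1)$.

An added emission lowers $y$ by one at all later times. Let $M_t$ be the number of emissions minus $\int_0^trw\,ds$, which is a martingale, and let $\zeta(y)=\ln[w(y-1)/w(y)]$. The product formula for the density of a jump process gives
\begin{equation}\label{ai}
\begin{split}
a_i:=\ln\Lambda(t_i)={}&\ln[r_{t_i}w(Y_{t_i})]+\int_{t_i}^T\zeta\,dM\\
&-\int_{t_i}^Trw\,(e^\zeta-1-\zeta)\,ds .
\end{split}
\end{equation}
Similarly, for $t_i\le t_k$, the quantity $j_{ik}:=\ln\Lambda(t_i,t_k)-a_i-a_k$ is
\begin{equation}\label{jik}
\begin{split}
j_{ik}={}&\zeta(Y_{t_k})+\int_{t_k}^T\nabla^2\ln w\;dM\\
&+\int_{t_k}^Tr\,[w\nabla^2\ln w-\nabla^2w]\,ds ,
\end{split}
\end{equation}
where $\nabla^2w(y)=w(y)-2w(y-1)+w(y-2)$. Integrands against $dM$ are evaluated just before each jump, and coincident times are understood as limits. Equation~\eqref{taylor} gives
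\begin{equation}
\begin{split}
&\zeta=-f'/K+\tO(K^{-3/2}),\quad\nabla^2\ln w=\tO(K^{-3/2}),\\
&w\nabla^2\ln w-\nabla^2w=-f'^2/K^2+\tO(K^{-5/2}).
\end{split}
\end{equation}

Now let $T=O(K)$. The martingale in Eq.~\eqref{ai} has jumps and predictable quadratic variation that are uniformly $\tO(K^{-1})$. For the one in Eq.~\eqref{jik}, these are $\tO(K^{-3/2})$ and $\tO(K^{-2})$, respectively. The exponential (Bernstein) inequality for martingales then gives $a_i=\tO(K^{-1/2})$ and $j_{ik}=\tO(K^{-1})$, and shows that their exponentials have bounded moments. We may therefore expand the exponentials to order $1/K$, with errors $\tO(K^{-3/2})$.

From $\E e^{a_i}=1$ we get $\E a_i+\frac12\E a_i^2=o(K^{-1})$. Combining this with $\E e^{a_i+a_k+j_{ik}}=1+o(K^{-1})$, which is Eq.~\eqref{poisson}, gives
\begin{equation}
\E a_ia_k=-\E j_{ik}+o(K^{-1}).
\end{equation}
The mean of Eq.~\eqref{jik} involves only the stationary distribution, and so
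\begin{equation}
\E a_ia_k=-\E\zeta+4\ell_1[T-\max(t_i,t_k)]+o(K^{-1}).
\end{equation}
This includes the case $t_i=t_k$. In the combination $a_1+a_2-a_3-a_4$ the constant $\E\zeta$ drops out, leaving
\begin{equation}
\E(a_1+a_2-a_3-a_4)^2=4\ell_1\int d(t)^2dt+o(K^{-1}).
\end{equation}
Finally, write $\Lambda_{ik}=\Lambda(t_i,t_k)$. Equations~\eqref{affinity} and \eqref{poisson} give
\begin{align}
g^{(2)}&=\tfrac12\E(\Lambda_{12}+\Lambda_{34})-\tfrac12\E\big(\sqrt{\Lambda_{12}}-\sqrt{\Lambda_{34}}\big)^2\nonumber\\
&=1-\tfrac18\E(a_1+a_2-a_3-a_4)^2+o(K^{-1})\nonumber\\
&=1-\frac{\ell_1}2\int d(t)^2dt+o(K^{-1}).
\end{align}
The errors are uniform over the window. Comparison with Eq.~\eqref{ideal} establishes Condition 4(b).

\subsection{The First-Order Glauber Coherence Function and Laser Coherence}\label{sec:long}

For $g^{(1)}(t,0)$ we use Eq.~\eqref{affinity} with $T=t$. Then $\Lambda(t)=r_tw(Y_t)$ is at most $4$, and tends to one in probability. Since $\E\Lambda(0)=1$, the variable $\sqrt{\Lambda(0)\Lambda(t)}$ is bounded in $L^2$, and $0\le g^{(1)}\le2$.

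Let $t/K^2$ tend to any finite limit. By Eq.~\eqref{ai},
\begin{equation}
\ln\Lambda(0)=\int_0^t\zeta\,dM-\tfrac12Q_t+o(1),\quad Q_t:=\int_0^trw\zeta^2ds .
\end{equation}
Appendix~\ref{appB} shows that $Q_t-4\ell_1t\to0$ in probability, and the same argument applies to each subinterval. The jumps of the martingale tend to zero. By the martingale central limit theorem~\cite{EK}, $\ln\Lambda(0)$ is asymptotically normal with mean $-2\ell_1t$ and variance $4\ell_1t$. The $L^2$ bound allows us to take expectations, and we find
\begin{equation}\label{g1}
g^{(1)}(t,0)=e^{-\ell_1t/2}+o(1).
\end{equation}

We now restore the dephasing term, so that $\ell=(1+\epsilon)\ell_1$. It supplies the bound $g^{(1)}(t,0)\le2e^{-\epsilon\ell_1|t|/2}$. The convergence to $e^{-\ell|t|/2}$ is therefore uniform in $t$, and can be integrated. As $g^{(1)}\ge0$, the spectrum peaks at zero frequency. This establishes Condition 4(a), with
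\begin{equation}\label{cohmodel}
\coh\sim\frac4\ell=\frac{16K^2}{(1+\epsilon)\Gamma}.
\end{equation}

\subsection{Choice of the Number Distribution}

Equations~\eqref{moments} and \eqref{cohmodel} give
\begin{equation}
\frac\coh{\mu^4}\to\frac{16}{(1+\epsilon)\Gamma\langle x\rangle_P^4},\quad
\frac\coh{\sigma^4}\to\frac{16}{(1+\epsilon)\Gamma(\Var_Px)^2}.
\end{equation}
As $\epsilon\to0$, the density $P$ tends to the one proportional to $x^pe^{-x^2/2}$, and
\begin{equation}
2f'=\frac p{x^2}+\frac{2\epsilon}{x^3}+\frac1{(1+\epsilon^2x^2)^{3/2}}\to\frac p{x^2}+1 .
\end{equation}
Because $(\epsilon/x)^2e^{-\epsilon/x}$ is bounded and $p>3$, dominated convergence gives
\begin{equation}
4\Gamma\to\frac{p^2}{(p-1)(p-3)}+\frac{2p}{p-1}+1 .
\end{equation}
For $p=4$ we obtain $\Gamma\to9/4$ and $\langle x\rangle_P^2\to128/9\pi$, so $\coh/\mu^4$ approaches $9\pi^2/256$. For $p\to\infty$ we obtain $\Gamma\to1$ and $\Var_Px\to1/2$, so $\coh/\sigma^4$ approaches $64$.

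In each case, choose a sequence of parameters $(p,\epsilon)$ that realizes the limit, with $\epsilon\to0$. For each member, take $K$ so large that $\coh>1/\epsilon$ and all the errors above are less than $\epsilon$ times their stated order, on windows of duration up to $\tau/\epsilon$. The resulting families prove Theorem~\ref{thm3}.\hfill$\square$

\section{Conclusions and Outlook}\label{conclusion}

We have shown that the prefactor in the Heisenberg limit for laser coherence lies between $9\pi^2/256$ and $0.631$. The upper bound improves on that of Ref.~\cite{Ost25} while assuming less about the beam. The lower bound is more than five times the prefactor of the previous Poissonian models. In terms of the number variance, Theorems~\ref{thm2} and \ref{thm3} give the exact limit, $64\sigma^4$.

The model also bears on the ``win-win'' relation between coherence and sub-Poissonian statistics reported in Refs.~\cite{OstPRL,OstPRA,Ost25}. The derivation of Eq.~\eqref{cohmodel} is unchanged if we set $r\equiv1$, in which case the beam has the antibunched statistics of Eq.~\eqref{g0}. The modulation therefore removes the antibunching at no asymptotic cost in coherence. The benefit comes from suppressing pump noise in the \emph{stored} number, and can be retained with a Poissonian beam.

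Our model is a proof of principle. It uses engineered couplings, and we have established ideal beam statistics for it only at first and second order. We do not claim that either endpoint of Eq.~\eqref{main} is optimal. The upper bound ignores excursions of the number path outside one interval, while the model makes its output coupling depend only on the present cavity number and pump stage. Lemma~\ref{lem1} suggests a classical route to the exact value: to find the least possible mean of a nonnegative process with the properties listed there.

\appendix

\section{Brownian Bridge Moments and Numerical Constants}\label{appA}

Here we derive the moments used in Eq.~\eqref{master}. Let $\gamma$ be a Brownian bridge on $[0,1]$, and put $\bar\gamma=\int_0^1\gamma$ and $m_\pm=\max_t[\gamma(t)\pm\eta t]$. By Brownian scaling and the symmetry $\gamma\to-\gamma$, the two variables of interest are distributed as $\sqrt T(m_\pm-\alpha\bar\gamma)$. Time reversal shows that $(m_-,\bar\gamma)$ has the same distribution as $(m_+-\eta,\bar\gamma)$, so their variances agree.

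By the reflection principle, $Z:=2m_+-\eta$ satisfies $\Pr(Z>z)=e^{-(z^2-\eta^2)/2}$ for $z\ge\eta$. Hence $\E Z=\eta+R$ and $\E Z^2=\eta^2+2$, which give
\begin{equation}
\frac{\E m_++\E m_-}2=\frac{\eta+R}2,\quad\Var m_+=\frac{2-2\eta R-R^2}4 .
\end{equation}

We also have $\Var\bar\gamma=1/12$ and $\Cov[\gamma(t),\bar\gamma]=t(1-t)/2$. Gaussian integration by parts then gives $\Cov(m_+,\bar\gamma)=\frac12\E[\theta(1-\theta)]$, where $\theta$ is the time of the maximum. Let $\varphi_t$ be the centered normal density of variance $t$. The joint density of $(m_+,\theta)$ is~\cite[Sec.~2.8]{KS}
\begin{equation}
\frac{2m(m-\eta)}{\theta(1-\theta)}\,\frac{\varphi_\theta(m)\,\varphi_{1-\theta}(m-\eta)}{\varphi_1(\eta)},\qquad m\ge\eta .
\end{equation}
Taking Laplace transforms shows that $\int_0^1\varphi_\theta(a)\varphi_{1-\theta}(b)\,d\theta=\int_{a+b}^\infty\varphi_1$ for $a,b\ge0$. Therefore
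\begin{align}
\E[\theta(1-\theta)]&=\frac1{4\varphi_1(\eta)}\int_\eta^\infty(z^2-\eta^2)\int_z^\infty\varphi_1(t)\,dt\,dz\nonumber\\
&=\tfrac16(1-\eta^2+\eta^3R)=\alpha/6 .
\end{align}
It follows that $\Var(m_+-\alpha\bar\gamma)=\Var m_+-\alpha^2/12=V$, as claimed.

For $T=3/4$ and $\eta=0.66$, tabulated values~\cite{AS} give the following, to the digits shown:
\begin{align*}
\kappa&=7.5744,&\kappa'&=0.62663,\\
\coth(3/8)&=2.79051,&\coth2&=1.03731,\\
R&=0.79357,&\alpha&=0.79255,\\
V&=0.02834,&T\sqrt{V/6}&=0.05155 .
\end{align*}
For $L\ge2$ the limiting value of $\kappa'/(TI_-)$ exceeds $0.4365$, whereas $\eta^2=0.4356$. Thus Eq.~\eqref{etacond} holds on all sufficiently fine grids. The second term of Eq.~\eqref{master} is $(\sqrt3/2)(0.72678-0.05155)>0.5847$. The first term is $1.65962$ for $L\to\infty$, and $1.63755$ for $L=2$.

\section{Rare Paths and Time Averages in the Laser Model}\label{appB}

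We first justify neglecting paths that fall below $y_*$. Since $P(x)=O(e^{-\epsilon/x})$,
\begin{equation}
\Pi\{y<y_*+1\}=O\big(e^{-(\epsilon/2)(\ln K)^2}\big).
\end{equation}
To fall below $y_*$, a path must start there or make a downward jump from below $y_*+1$. The downward rates are at most $4$. Hence the probability that $Y$ or $Y'$ does so within a time $K^3$ is smaller than any power of $1/K$. This also covers averages of $w$, $v$ and $\mathcal Gw$, which are all $O(K)$.

The same conclusion holds when paths are weighted by $\Lambda(t_1)$ or $\Lambda(t_1,t_2)$. This weighting describes the process with forced emissions at those times, and the path including these emissions is never higher than the path without them. A forced emission maps the stationary distribution to
\begin{equation}
w(y')\,\varpi(y+1)\,\Pi(y')\le2K\,\Pi(y)\Pi(y').
\end{equation}
At every time, the weighted distribution is therefore at most $(2K)^2$ times the stationary one. The preceding estimate loses only a power of $K$. The Cauchy--Schwarz inequality extends it to Eq.~\eqref{affinity}.

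It remains to show that $Q_t-4\ell_1t\to0$ in probability for $t=O(K^2)$. With $x_s=Y_s/\sqrt K$, Eq.~\eqref{taylor} gives
\begin{equation}
Q_t-4\ell_1t=\frac1{K^2}\int_0^t[f'(x_s)^2-\Gamma]\,ds+\tO(K^{-1/2}).
\end{equation}
The integrand has zero mean under $P$. It can therefore be approximated in $L^1(P)$ by a smooth function $G$, compactly supported in $(0,\infty)$, with $\int GP=0$. By stationarity and convergence of Riemann sums, the resulting error in the time average is asymptotically bounded by a constant times this $L^1$ distance. So it suffices to treat $G$.

Define $\chi$ by $\chi'(x)=2P(x)^{-1}\int_0^xGP$. Then $\chi'$ has compact support in $(0,\infty)$, and $\frac12\chi''-f\chi'=G$. Equation~\eqref{taylor} gives
\begin{equation}
\mathcal G\chi=G/K+\tO(K^{-3/2}).
\end{equation}
The process $\chi(x_t)-\chi(x_0)-\int_0^tr\,\mathcal G\chi\,ds$ is a martingale with variance $O(t/K)=O(K)$. Since $\chi$ is bounded and $r=1+\tO(K^{-1/2})$, it follows that
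\begin{equation}
\frac1{K^2}\int_0^tG(x_s)\,ds\to0
\end{equation}
in probability, as required.

\end{document}
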